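\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}^{N-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\Di}{{\mathcal D}^{1,2}(\R^N)}
\newcommand{\T}{{\mathcal T}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\uu}{\underline{u}}
\newcommand{\uf}{\underline{f}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title[A Liouville theorem for multisingular potentials]{A Liouville theorem for nonlinear Schr\"odinger equations with multisingular inverse-square potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical Schr\"odinger equation in $\R^N$ with two or more attractive isotropic inverse-square poles is shown to have no positive solution of locally finite energy, whatever the strength and the location of the poles. No condition at infinity is imposed. When at least two poles are attractive, the masses for which some configuration of the poles carries a positive finite-energy solution are completely determined. The nonexistence result rests on a Pohozaev-type inequality in which no centre has to be chosen. It extends to subcritical and Hardy--Sobolev nonlinearities, to Riesz kernels of every order, to continuous distributions of poles and, for finite-energy solutions, to a class of anisotropic potentials.
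\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

We study the solvability of the problem
\begin{equation}\label{eq:main}
\begin{cases}
-\Delta u-{\displaystyle\sum_{i=1}^k}\dfrac{h_i\big(\frac{x-a_i}{|x-a_i|}\big)}{|x-a_i|^2}\,u=u^{2^*-1},\\[12pt]
u>0\quad\text{in }\R^N\setminus\{a_1,\dots,a_k\}.
\end{cases}
\end{equation}
Here $N\geq3$, $2^*=\frac{2N}{N-2}$, the poles $a_1,\dots,a_k\in\R^N$ are distinct, and $h_i\in C^1(\Sp)$. The linear part describes a particle in the field of several centres, each of which scales like the Laplacian. We call the pole $a_i$ \emph{attractive} if $h_i>0$. If $h_i$ is a constant $\lambda_i$, we call $\lambda_i$ its \emph{mass}. The Hardy constant is denoted by $H_N=\big(\frac{N-2}2\big)^2$.

Without poles, the positive solutions were classified by Caffarelli, Gidas and Spruck \cite{CGS}, and there are none if the exponent is subcritical \cite{GS}. For one pole at the origin, with mass $\lambda\in(0,H_N)$, Terracini \cite{T} proved that the $\Di$-solutions are the rescalings of
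\begin{equation}\label{eq:U}
U_\lambda(x)=\frac{\big(N(N-2)\nu^2\big)^{\frac{N-2}4}}{\big(|x|^{1-\nu}+|x|^{1+\nu}\big)^{\frac{N-2}2}},\qquad \nu=\sqrt{1-\lambda/H_N}.
\end{equation}
See \cite{JLX} for radial symmetry without an energy assumption.

For several poles, the known results are mainly about minimizers of the Rayleigh quotient. Felli and Terracini \cite{FT} gave sufficient conditions for the existence of such ground states when the $h_i$ are constant, and treated symmetric configurations in \cite{FT2}. Felli \cite{F} dealt with anisotropic potentials, and Mainini, Mukherjee and Ognibene \cite{MMO} recently dealt with the fractional Laplacian. In these works, solutions are excluded when the quadratic form of the linear part fails to be positive. If all the masses are positive and their sum is below $H_N$, the form is positive definite and there is no ground state \cite{FT}. To our knowledge, it has remained undecided whether there are positive solutions at higher energy levels, as often happens in critical problems. Our first result settles this question.

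\begin{Theorem}\label{t:liouville}
Let $k\geq1$, $\lambda_1,\dots,\lambda_k>0$, and $1<p\leq 2^*-1$. The equation
\begin{equation}\label{eq:iso}
-\Delta u-\sum_{i=1}^k\frac{\lambda_i}{|x-a_i|^2}\,u=u^p\quad\text{in }\R^N
\end{equation}
has a nonnegative weak solution $u\in H^1_{\rm loc}(\R^N)\setminus\{0\}$ if and only if
$$
k=1,\qquad p=2^*-1,\qquad \lambda_1<H_N.
$$
In that case the solutions are the functions $\sigma^{-\frac{N-2}2}U_{\lambda_1}\big(\frac{x-a_1}\sigma\big)$, $\sigma>0$.
\end{Theorem}

Nothing is assumed on the total energy, the Morse index or the decay of $u$, nor on the number and location of the poles.

The sign of the masses is exactly what causes the obstruction. Felli, Marchini and Terracini \cite{FMT} proved that the quadratic form is positive definite for at least one configuration of the poles if and only if
\begin{equation}\label{eq:FMT}
\max_i\lambda_i<H_N\quad\text{and}\quad\sum_{i=1}^k\lambda_i<H_N.
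\end{equation}
We obtain the following nonlinear counterpart.

\begin{Theorem}\label{t:masses}
Let $\lambda_1,\dots,\lambda_k$ be nonzero real numbers, at least two of which are positive. There exist distinct points $a_1,\dots,a_k$ such that \eqref{eq:main}, with $h_i\equiv\lambda_i$, has a solution in $\Di$ if and only if \eqref{eq:FMT} holds and $\min_i\lambda_i<0$.
\end{Theorem}

Thus one negative mass, however small, restores solvability if it is suitably placed. By comparison, the existence theorem of \cite{FT} requires the masses other than the largest one to have a nonpositive sum.

To treat anisotropic potentials, we fix a \emph{frame}. By this we mean finitely many unit vectors $e_j$ and weights $\gamma_j>0$ such that
\begin{equation}\label{eq:frame}
\sum_j\gamma_j(x\cdot e_j)\,e_j=x\quad\text{for all }x\in\R^N.
\end{equation}
Taking the trace gives $\sum_j\gamma_j=N$. An orthonormal basis is a frame. So are, with suitable equal weights, the normals to the mirrors of a finite irreducible reflection group.

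For $b>0$ we say that $\kappa(x)=h(x/|x|)|x|^{-b}$ is \emph{admissible of degree $-b$} if $h\in C^1(\Sp)$ is positive and
\begin{equation}\label{eq:adm}
t\mapsto\kappa(\xi+te_j)\ \text{ is even, and nonincreasing on $[0,\infty)$, for all $j$ and all }\xi\in e_j^\perp\setminus\{0\}.
\end{equation}
We set $\kappa(0)=+\infty$. The admissible functions of degree $0$ are the positive constants.

\begin{Theorem}\label{t:aniso}
Let $k\geq2$, and let the functions $h_i(x/|x|)|x|^{-2}$, $i=1,\dots,k$, be admissible for a common frame. Then, for every choice of the poles, problem \eqref{eq:main} has no solution in $\Di$.
\end{Theorem}

For example, the theorem applies to $h_i(\theta)=\sum_{j=1}^N\lambda_{ij}\theta_j^2$ with $0<\max_j\lambda_{ij}\leq2\min_j\lambda_{ij}$. It also applies whenever each $h_i$ is even in every coordinate and $C^2$-close to a positive constant. Positivity of the $h_i$ alone is not enough: an arbitrarily weak dipole component can produce a ground state, see Remark \ref{r:dipole}.

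Theorems \ref{t:liouville} and \ref{t:aniso} are consequences of a rigidity result for integral equations. Let $N\geq2$ and $0<\alpha<N$, and let $G(z)=c_{N,\alpha}|z|^{\alpha-N}$ be the fundamental solution of $(-\Delta)^{\alpha/2}$. Consider
\begin{equation}\label{eq:int}
u=G*f,\qquad f=\sum_{l=1}^n(\kappa_l*\mu_l)\,u^{p_l}.
\end{equation}
Here the $\mu_l$ are nonzero nonnegative Radon measures, the $\kappa_l$ are admissible of degree $-b_l$ for a common frame, and
\begin{equation}\label{eq:exp}
0\leq b_l\leq\alpha,\qquad 1\leq p_l\leq p_l^*:=\frac{N+\alpha-2b_l}{N-\alpha},\qquad \max_l b_l>0.
\end{equation}
The set of poles is $P=\bigcup_{b_l>0}\operatorname{supp}\mu_l$. A \emph{positive solution} is a function which is positive and finite a.e.\ and satisfies \eqref{eq:int} a.e. We always identify it with the lower semicontinuous function $G*f:\R^N\to(0,+\infty]$.

\begin{Theorem}\label{t:general}
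Let $u$ be a positive solution of \eqref{eq:int}--\eqref{eq:exp}. Assume one of the following.
\begin{itemize}
\item[(a)] $fu\in L^1(\R^N)$.
\item[(b)] $fu\in L^1_{\rm loc}(\R^N)$, $u$ is finite and continuous outside some ball, $\max_lp_l>1$, and, for every $l$, $\kappa_l(x)=|x|^{-b_l}$ and $\mu_l$ has compact support.
\end{itemize}
Then $p_l=p_l^*$ for every $l$, the set $P$ consists of a single point $a$, and $u$ is symmetric with respect to each hyperplane $a+e_j^\perp$. If all the $\kappa_l$ are radial, then $u$ is radial about $a$.
\end{Theorem}

We record two further special cases. The first one, for $\alpha<2$, upgrades the nonexistence of minimizers proved for positive masses in \cite{MMO} to the nonexistence of solutions.

\begin{Corollary}\label{c:frac}
Let $k\geq2$, let $\lambda_1,\dots,\lambda_k>0$, and let $a_1,\dots,a_k$ be distinct.
\begin{itemize}
\item[(i)] If $N\geq2$ and $0<\alpha<N$, then $u=0$ is the only nonnegative solution in ${\mathcal D}^{\alpha/2,2}(\R^N)$ of
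$$
(-\Delta)^{\alpha/2}u-\sum_{i=1}^k\frac{\lambda_i}{|x-a_i|^\alpha}\,u=u^{\frac{N+\alpha}{N-\alpha}}.
$$
\item[(ii)] If $N\geq3$, $0<b_i<2$ and $1<p_i\leq\frac{N+2-2b_i}{N-2}$, then $u=0$ is the only nonnegative solution in $H^1_{\rm loc}(\R^N)$ of $-\Delta u=\sum_{i=1}^k\lambda_i|x-a_i|^{-b_i}u^{p_i}$.
\end{itemize}
\end{Corollary}

The classical tools do not suffice for these results. The integrand in the Pohozaev identity centred at $x_0$ changes sign near every pole other than $x_0$. Moving planes and moving spheres stop at the first pole they meet. We instead split $f$ into the contributions of the single poles, and cut each superlevel set of each contribution into parallel chords. The usual dilation is then replaced by the dilation of \emph{every chord about its own midpoint}. This operation commutes with translations, so it is adapted to all the poles at once. After summing over a frame, it gives two inequalities whose constants coincide exactly at the critical exponent.

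Several ingredients come from earlier work.
\begin{itemize}
\item[-] Parallel intervals interact more strongly when their midpoints approach. This fact underlies the sliding argument of \cite{BLL}, Brock's continuous Steiner symmetrization \cite{B}, and its use for nonlocal equations in \cite{CHVY}.
\item[-] In the recent proof of the subcritical H\'enon--Lane--Emden conjecture \cite{O}, and in its fractional versions \cite{LLZ,MW}, superlevel sets of the sources are cut into intervals, and the interaction of two intervals is compared with endpoint values. Lemma \ref{l:pair} is an identity of this type. The weights in those papers have at most one centre.
\item[-] For linear ground states, a related effect is Lieb's monotonicity of the electronic energy under dilation of the nuclear positions \cite{Lieb}.
\item[-] To control $u$ at infinity we use moving spheres in integral form \cite{Li}, see also \cite{CLO}.
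\end{itemize}
The new points are the pole-by-pole decomposition together with Lemma \ref{l:weight}, and a localization which loses nothing at the critical exponent. We do not characterize solvability when $k\geq2$ and at most one mass is positive, or when the $h_i$ change sign.

Section \ref{sec:chords} develops the chord inequalities and proves Theorem \ref{t:general} under assumption (a). Section \ref{sec:infinity} describes the behavior of solutions at infinity. In Section \ref{sec:local} we localize the argument and complete the proofs of the nonexistence results. Theorem \ref{t:masses} is proved in Section \ref{sec:masses}.

\medskip\noindent{\bf Notation.}
\begin{itemize}
\item[-] $B(a,r)$ is the open ball with centre $a$ and radius $r$, and $B_r=B(0,r)$.
\item[-] $\chi_A$ is the characteristic function of $A$, and $|A|$ is its measure.
\item[-] $\Di$ is the completion of $C_c^\infty(\R^N)$ for the norm $\|u\|=\|\nabla u\|_{L^2}$.
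\item[-] $u^\sigma(x)=\sigma^{-\frac{N-2}2}u(x/\sigma)$ denotes, in Section \ref{sec:masses}, the rescaling of $u$.
\end{itemize}

\section{A Pohozaev inequality without a centre}\label{sec:chords}

Let $A\subset\R^N$ be open with $|A|<\infty$. A \emph{$j$-chord} of $A$ is a connected component of the intersection of $A$ with a line parallel to $e_j$. On almost every such line all chords are bounded. Using the coordinate $t=x\cdot e_j$, we identify a chord with an interval $I=(I^-,I^+)$, with midpoint $c_I$.

For $x\in A$, let $x^\pm_{A,j}$ be the endpoints of the $j$-chord through $x$, and let $c_{A,j}(x)\in\R$ be the coordinate of its midpoint. For a Borel function $\varphi\geq0$ we define
$$
\T_A(\varphi)=\sum_j\gamma_j\int_A\frac{\varphi(x^+_{A,j})+\varphi(x^-_{A,j})}2\,dx .
$$
This functional is linear and monotone in $\varphi$, and it depends only on the values of $\varphi$ on $\partial A$. When we integrate line by line, a chord $I$ contributes $\frac{|I|}2\big(\varphi(I^+)+\varphi(I^-)\big)$. If $\varphi\in C^1(\overline I)$, then
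\begin{equation}\label{eq:trap}
\frac{|I|}2\big(\varphi(I^+)+\varphi(I^-)\big)=\int_I\big(\varphi(t)+(t-c_I)\varphi'(t)\big)\,dt .
\end{equation}
In particular, by \eqref{eq:frame},
\begin{equation}\label{eq:ball}
\T_{B_r}(\varphi)=\int_{B_r}(N\varphi+x\cdot\nabla\varphi)\,dx\quad\text{if }\varphi\in C^1(\overline{B_r}).
\end{equation}

\begin{Lemma}\label{l:pair}
Let $A$ and $A'$ be open sets of finite measure. Then
$$
D(A,A'):=\T_A(G*\chi_{A'})+\T_{A'}(G*\chi_A)-(N+\alpha)\int_A\int_{A'}G(x-y)\,dy\,dx\ \geq\ 0 .
$$
If $D(A,A')=0$, then $c_{A,j}(x)=c_{A',j}(y)$ for all $j$ and a.e.\ $(x,y)\in A\times A'$.
\end{Lemma}

\begin{proof}
All the terms are finite, because $G*\chi_A$ and $G*\chi_{A'}$ are bounded. Fix $j$ and two distinct lines $\xi+\R e_j$ and $\xi'+\R e_j$, with $\xi,\xi'\in e_j^\perp$. The function $K(t)=G(\xi-\xi'+te_j)$ is smooth, even, and strictly decreasing in $|t|$.

Let $I$ be a chord of $A$ on the first line and $I'$ a chord of $A'$ on the second. By \eqref{eq:trap}, the contribution of this pair to $\T_A(G*\chi_{A'})+\T_{A'}(G*\chi_A)$ is $\gamma_j$ times
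\begin{multline*}
\int_I\int_{I'}\Big(2K(t-\tau)+\big((t-c_I)-(\tau-c_{I'})\big)K'(t-\tau)\Big)\,d\tau\,dt\\
=\int_I\int_{I'}\big(2K(t-\tau)+(t-\tau)K'(t-\tau)\big)\,d\tau\,dt+d(I,I').
\end{multline*}
Here, with $c=c_I-c_{I'}$ and $\psi=K*\chi_{(-|I'|/2,|I'|/2)}$,
$$
d(I,I')=-c\int_I\int_{I'}K'(t-\tau)\,d\tau\,dt=c\,\Big(\psi\big(c-\tfrac{|I|}2\big)-\psi\big(c+\tfrac{|I|}2\big)\Big).
$$
The function $\psi$ is even, and $\psi'(t)=K(t+|I'|/2)-K(t-|I'|/2)<0$ for $t>0$. Hence $d(I,I')\geq0$, with equality only if $c=0$.

We sum over $I$ and $I'$, integrate over $\xi$ and $\xi'$, and sum over $j$. The first integral on the right-hand side gives an absolutely convergent expression, since $|z||\nabla G(z)|=(N-\alpha)G(z)$. By \eqref{eq:frame},
$$
\sum_j\gamma_j\big(2G(z)+(z\cdot e_j)\,\partial_{e_j}G(z)\big)=2NG(z)+z\cdot\nabla G(z)=(N+\alpha)G(z).
$$
Therefore $D(A,A')=\sum_j\gamma_j\iint\sum_{I,I'}d(I,I')\,d\xi\,d\xi'$, and both assertions follow.
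\end{proof}

The next inequality goes in the opposite direction. Its constant does not depend on the position of the pole.

\begin{Lemma}\label{l:weight}
Let $\kappa$ be admissible of degree $-b$, let $p\geq1$ and $a\in\R^N$, and set $w(x)=\kappa(x-a)^{-1/p}$. For every open set $A$ of finite measure,
$$
\T_A(w)\leq\Big(N+\frac bp\Big)\int_Aw\,dx .
$$
\end{Lemma}

\begin{proof}
After a translation we may assume that $a=0$. Let $I$ be a bounded $j$-chord on a line which misses the origin. By \eqref{eq:adm}, $w$ is even and nondecreasing in $|t|$ on this line, so $c_I\big(w(I^+)-w(I^-)\big)\geq0$. Then \eqref{eq:trap} gives
$$
\frac{|I|}2\big(w(I^+)+w(I^-)\big)\leq\int_I\big(w+t\,w'\big)\,dt ,
$$
and the integrand is nonnegative. Summing over chords, lines and directions, we obtain $\T_A(w)\leq\int_A(Nw+x\cdot\nabla w)\,dx$. Finally, $x\cdot\nabla w=\frac bpw$ by homogeneity.
\end{proof}

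Now let $u$ be a positive solution of \eqref{eq:int}. We equip the set of pairs $\omega=(l,a)\in\{1,\dots,n\}\times\R^N$ with the measure $d\omega$ which equals $\mu_l$ on the $l$-th copy of $\R^N$. We write $p=p_l$ and $b=b_l$ when $\omega$ is understood, and set
$$
g_\omega(x)=\kappa_l(x-a)\,u(x)^{p},\qquad w_\omega(x)=\kappa_l(x-a)^{-1/p}.
$$
Thus $u=w_\omega g_\omega^{1/p}$ wherever $\kappa_l(x-a)$ is finite. For $\zeta=(\omega,s)$ with $s>0$, put $d\zeta=d\omega\,ds$ and $A_\zeta=\{g_\omega>s\}$. Then
\begin{equation}\label{eq:layer}
f=\int\chi_{A_\zeta}\,d\zeta\quad\text{and}\quad u=\int G*\chi_{A_\zeta}\,d\zeta\quad\text{at every point of }\R^N.
\end{equation}

The function $g_\omega(x)$ is lower semicontinuous in $(\omega,x)$, so the set $\{(\zeta,x):x\in A_\zeta\}$ is open. Consequently the coordinates of the endpoints of the chords are semicontinuous functions of $(\zeta,x)$. This provides the measurability needed to apply Tonelli's theorem below. Since $A_\zeta$ is open, we also have $g_\omega\leq s$ on $\partial A_\zeta$, that is,
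\begin{equation}\label{eq:bdry}
u\leq s^{1/p}\,w_\omega\quad\text{on }\partial A_\zeta .
\end{equation}
The distance from criticality is measured by
$$
\vartheta_l:=\frac{N+\alpha}2-\frac{Np_l+b_l}{p_l+1}=\frac{(N-\alpha)(p_l^*-p_l)}{2(p_l+1)}\geq0 .
$$

\begin{Lemma}\label{l:rigid}
Assume that $|A_\zeta|<\infty$ for a.e.\ $\zeta$ and that $D(A_\zeta,A_{\zeta'})=0$ for a.e.\ $(\zeta,\zeta')$. Then $P$ is a single point $a$, and $u$ is symmetric with respect to each hyperplane $a+e_j^\perp$.
\end{Lemma}

\begin{proof}
Fix $j$. By Lemma \ref{l:pair}, the function $(\zeta,x)\mapsto c_{A_\zeta,j}(x)$ takes equal values at almost every pair of points of its domain. Hence it is a.e.\ equal to a constant $c_j$. For a.e.\ $\zeta$, the set $A_\zeta$ is then invariant, up to a null set, under the reflection in the hyperplane $\{x\cdot e_j=c_j\}$.

It follows that $g_\omega$ is invariant for a.e.\ $\omega$, and that $u$ is invariant by \eqref{eq:layer}. So $\kappa_l(\cdot-a)=g_\omega u^{-p_l}$ is invariant for a.e.\ $\omega=(l,a)$. If $b_l>0$, then $a$ is the only point near which this function is unbounded, and therefore $a\cdot e_j=c_j$. By \eqref{eq:frame}, every $\mu_l$ with $b_l>0$ is concentrated at the point $\sum_j\gamma_jc_je_j$.
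\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:general} under assumption (a)]
Let $E_l=\int_{\R^N}(\kappa_l*\mu_l)u^{p_l+1}dx\in(0,\infty)$. For a.e.\ $\omega$ the function $g_\omega u=w_\omega g_\omega^{1+1/p}$ is integrable. Since $w_\omega$ is bounded away from zero outside $B(a,1)$, we have $|A_\zeta|<\infty$ for a.e.\ $\zeta$.

By \eqref{eq:layer} and symmetrization in $(\zeta,\zeta')$,
\begin{equation}\label{eq:lower}
\int\T_{A_\zeta}(u)\,d\zeta=\iint\T_{A_\zeta}(G*\chi_{A_{\zeta'}})\,d\zeta\,d\zeta'
=\frac{N+\alpha}2\sum_lE_l+\frac12\iint D(A_\zeta,A_{\zeta'})\,d\zeta\,d\zeta' .
\end{equation}
On the other hand, \eqref{eq:bdry} and Lemma \ref{l:weight} give
\begin{equation}\label{eq:upper}
\int\T_{A_\zeta}(u)\,d\zeta\leq\int\Big(N+\frac bp\Big)\int_{\R^N}w_\omega(x)\int_0^{g_\omega(x)}s^{1/p}\,ds\,dx\,d\omega=\sum_l\frac{Np_l+b_l}{p_l+1}\,E_l .
\end{equation}
Hence
$$
\sum_l\vartheta_lE_l+\frac12\iint D(A_\zeta,A_{\zeta'})\,d\zeta\,d\zeta'\leq0 .
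$$
All the terms are nonnegative, so they all vanish. Thus $p_l=p_l^*$ for every $l$, and Lemma \ref{l:rigid} applies. If the $\kappa_l$ are radial, every orthonormal basis can be used as the frame, so $u$ is radial about $a$.
\end{proof}

\section{Behavior of solutions at infinity}\label{sec:infinity}

In this section we assume (b). We fix $L>0$ such that all the $\mu_l$ are supported in $B_L$ and $u$ is finite and continuous outside $B_L$.

\begin{Lemma}\label{l:spheres}
If $r>0$ and $|x_0|>L+r$, then
$$
\Big(\frac r{|x-x_0|}\Big)^{N-\alpha}u\Big(x_0+\frac{r^2(x-x_0)}{|x-x_0|^2}\Big)\leq u(x)\quad\text{whenever }|x-x_0|>r .
$$
\end{Lemma}

\begin{proof}
Fix $0<d<|x_0|-L$ and move the origin to $x_0$. Let $F(x,t)=\sum_l(\kappa_l*\mu_l)(x)\,t^{p_l}$. On $\overline{B_d}$ the function $u$ is continuous, and $\partial_tF(x,u(x))$ is bounded by a constant $M$. For $0<r\leq d$ and $|y|>r$, set $y^*=r^2y/|y|^2$ and
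$$
u_r(y)=\Big(\frac r{|y|}\Big)^{N-\alpha}u(y^*),\qquad
F_r(y,t)=\Big(\frac r{|y|}\Big)^{N+\alpha}F\Big(y^*,\Big(\frac{|y|}r\Big)^{N-\alpha}t\Big).
$$
For $|y|,|a|>r$ we have
\begin{equation}\label{eq:inv}
\frac{|y|^2}{r^2}|y^*-a|^2-|y-a|^2=\frac{(|y|^2-r^2)(|a|^2-r^2)}{r^2}>0 .
\end{equation}
Moreover $N+\alpha-p_l(N-\alpha)\geq2b_l$ by \eqref{eq:exp}. Hence the $l$-th term of $F_r(y,t)$ is at most $(r/|y|)^{b_l}$ times the $l$-th term of $F(y,t)$. Since $F_r$ is finite and some $b_l$ is positive,
\begin{equation}\label{eq:FrF}
F_r(y,t)<F(y,t)\quad\text{for }|y|>r,\ t>0 .
\end{equation}
The change of variable $y\mapsto y^*$ in the part of \eqref{eq:int} coming from $B_r$ gives, for $|x|>r$,
\begin{equation}\label{eq:diff}
u(x)-u_r(x)=\int_{|y|>r}\Gamma_r(x,y)\big(F(y,u(y))-F_r(y,u_r(y))\big)\,dy ,
\end{equation}
where $\Gamma_r(x,y)=G(x-y)-(r/|x|)^{N-\alpha}G(x^*-y)$. All the subtracted integrals are finite, because $u_r(x)<\infty$. By \eqref{eq:inv}, $0<\Gamma_r(x,y)\leq G(x-y)$.

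Let $\Sigma_r=\{|y|>r:\ u_r(y)>u(y)\}$ and $\psi_r(y)=(r/|y|)^{2\alpha}\chi_{\Sigma_r}(y)$. The function $F_r$ is increasing and convex in $t$, so \eqref{eq:FrF} implies
$$
F_r(y,u_r)-F(y,u)\leq\partial_tF_r(y,u_r)\,(u_r-u)^+\leq M\psi_r\,(u_r-u)^+ .
$$
The function $(u_r-u)^+$ is bounded on $\{|y|>r\}$. Taking its supremum in \eqref{eq:diff}, we see that $\Sigma_r\neq\emptyset$ forces $M\|G*\psi_r\|_{L^\infty}\geq1$.

Choose $\max\{1,\frac N{2\alpha}\}<q_1<\frac N\alpha<q_2<\infty$. H\"older's inequality gives $\|G*\psi_r\|_{L^\infty}\leq C(\|\psi_r\|_{L^{q_1}}+\|\psi_r\|_{L^{q_2}})$. Also, $\psi_r\leq\min\{1,(d/|y|)^{2\alpha}\}\in L^{q_1}\cap L^{q_2}$. By dominated convergence,
\begin{equation}\label{eq:crit}
\text{if $\psi_{r_m}\to0$ a.e., then $\Sigma_{r_m}=\emptyset$ for large $m$.}
\end{equation}

Consider the set of $r\in(0,d]$ for which $\Sigma_r=\emptyset$. It contains all small $r$, by \eqref{eq:crit}. It is closed in $(0,d]$, because $r\mapsto u_r(y)$ is continuous. It is also open. Indeed, if $\Sigma_r=\emptyset$, then \eqref{eq:FrF} and \eqref{eq:diff} give $u>u_r$ on $\{|x|>r\}$. So $\psi_{r_m}\to0$ a.e.\ whenever $r_m\to r$, and \eqref{eq:crit} applies. Hence the set is all of $(0,d]$.
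\end{proof}

For $r>0$ we define the positive nonincreasing functions
$$
\uu(r)=\min_{\overline{B_r}}u,\qquad \uf(r)=\sum_l\mu_l(\R^N)\,(r+L)^{-b_l}\,\uu(r)^{p_l}.
$$
We also regard them as radial functions on $\R^N$. Then $\uu\leq u$ and $\uf\leq f$.

\begin{Lemma}\label{l:asym}
We have $u/\uu\to1$ and $f/\uf\to1$ as $|x|\to\infty$. Moreover, for large $R$,
\begin{equation}\label{eq:bounds}
R^\alpha\uf(R)\leq C_1R^{\alpha-N}\int_{B_R}f\,dx\leq C_2\,\uu(R)\leq C_3R^{-\frac{N-\alpha}2}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $|x|\leq|y|=R$ with $x\neq y$. Write $y-x=\delta e$, with $|e|=1$ and $0<\delta\leq2R$. The inequality $|x|\leq|y|$ means that $2y\cdot e\geq\delta$. Set
$$
\rho=R^{3/2},\qquad x_0=y+\rho e,\qquad r^2=\rho(\rho+\delta).
$$
Then $|x_0|^2\geq R^2+r^2>(L+r)^2$ for large $R$, since $r=O(R^{3/2})$. The inversion in $\partial B(x_0,r)$ maps the exterior point $x$ to $y$. Lemma \ref{l:spheres} therefore yields
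$$
u(y)\leq\big(1+2R^{-1/2}\big)^{\frac{N-\alpha}2}u(x).
$$
This proves that $u/\uu\to1$, and $f/\uf\to1$ follows.

The first inequality in \eqref{eq:bounds} holds because $f\geq\uf(R)$ in $B_R$. The second holds because $G(x-y)\geq cR^{\alpha-N}$ for $x,y\in\overline{B_R}$. Together they give $\uu(R)^{p_l-1}\leq CR^{b_l-\alpha}$ for every $l$. We choose $l$ with $p_l>1$ and note that $\frac{\alpha-b_l}{p_l-1}\geq\frac{N-\alpha}2$ by \eqref{eq:exp}. This gives the third inequality.
\end{proof}

\section{The localized inequality and proof of Theorems \ref{t:liouville} and \ref{t:aniso}}\label{sec:local}

The decay \eqref{eq:bounds} does not imply that the energy is finite. We therefore repeat the argument of Section \ref{sec:chords} in $B_R$, and show that the boundary terms have the right sign along a suitable sequence of radii. We keep the assumptions of Section \ref{sec:infinity}. For $R>L$ set $A_\zeta^R=A_\zeta\cap B_R$ and $u_R^{\rm ext}=G*(f\chi_{\R^N\setminus B_R})$, and define
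$$
E_l(R)=\int_{B_R}(\kappa_l*\mu_l)u^{p_l+1}dx,\qquad X_R=\int_{B_R}f\,u_R^{\rm ext}\,dx,\qquad Y_R=\int\T_{A_\zeta^R}(u_R^{\rm ext})\,d\zeta .
$$
We also set
$$
Z_R=\tfrac12\,|\Sp|\,R^N\uf(R)\,\uu(R),
$$
which is bounded as $R\to\infty$ by \eqref{eq:bounds}.

\begin{Lemma}\label{l:trunc}
As $R\to\infty$,
$$
\sum_l\vartheta_lE_l(R)+\frac12\iint D(A^R_\zeta,A^R_{\zeta'})\,d\zeta\,d\zeta'\leq Z_R+\frac{N+\alpha}2X_R-Y_R+o(1).
$$
\end{Lemma}

\begin{proof}
We have $u=\int G*\chi_{A^R_{\zeta'}}\,d\zeta'+u_R^{\rm ext}$. As in \eqref{eq:lower}, it follows that
$$
\int\T_{A^R_\zeta}(u)\,d\zeta=\frac{N+\alpha}2\Big(\sum_lE_l(R)-X_R\Big)+\frac12\iint D(A^R_\zeta,A^R_{\zeta'})\,d\zeta\,d\zeta'+Y_R .
$$
Let $s_\omega=\max_{\partial B_R}g_\omega$. On $\partial A_\zeta^R\subset\partial A_\zeta\cup\partial B_R$ we have $u\leq\max\{s,s_\omega\}^{1/p}w_\omega$. For every $g\geq0$,
$$
\int_0^g\max\{s,s_\omega\}^{1/p}\,ds\leq\frac p{p+1}\,g^{1+1/p}+\frac1{p+1}\,s_\omega^{1+1/p}.
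$$
Moreover $\big(N+\frac bp\big)\int_{B_R}w_\omega\,dx\leq|\Sp|(R+L)^{N+b/p}$. Arguing as in \eqref{eq:upper}, we obtain
$$
\int\T_{A^R_\zeta}(u)\,d\zeta\leq\sum_l\frac{Np_l+b_l}{p_l+1}E_l(R)+|\Sp|\int\frac{(R+L)^{N+b/p}\,s_\omega^{1+1/p}}{p+1}\,d\omega .
$$
In particular, all the quantities involved are finite. By Lemma \ref{l:asym}, $s_\omega=(1+o(1))R^{-b}\uu(R)^p$ uniformly for $a\in B_L$. Since $p+1\geq2$, the last term is at most $(1+o(1))Z_R$.
\end{proof}

\begin{Lemma}\label{l:flux}
We have $\displaystyle\liminf_{R\to\infty}\Big(Z_R+\frac{N+\alpha}2X_R-Y_R\Big)\leq0$.
\end{Lemma}

\begin{proof}
Fix $\e\in(0,1)$. In this proof $C$ does not depend on $\e$ or $R$, and $o(1)$ refers to $R\to\infty$ with $\e$ fixed. By Lemma \ref{l:asym},
\begin{equation}\label{eq:mass}
\uu(R)\int_{B_R}f\,dx\leq C\quad\text{and}\quad\uu(R)\int_{B_R}(f-\uf)\,dx=o(1).
\end{equation}
The second relation follows from the first, since $\uu(R)\to0$ and $f-\uf=o(f)$ at infinity.

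\smallskip\noindent\emph{Step 1: reduction to radial functions.}
Let $v=G*(\uf\chi_{\{|y|>e^\e R\}})$. On $\overline{B_R}$ we claim that
\begin{equation}\label{eq:v}
v\leq u_R^{\rm ext}\leq C\uu(R),\qquad R|\nabla v|\leq\frac C\e\,\uu(R),\qquad u_R^{\rm ext}-v\leq\big(C\e^{\alpha/N}+o(1)\big)\uu(R).
\end{equation}
Let $\hat x$ be a point of $\partial B_R$ nearest to $x\in\overline{B_R}$. Then $|\hat x-y|\leq2|x-y|$ for $|y|\geq R$, so $u_R^{\rm ext}(x)\leq2^{N-\alpha}u(\hat x)$. This gives the first estimate. The second follows from it, because $|x-y|\geq\e R$ in the integral defining $v$.

For the third, note that $f-\uf$ contributes $o(1)u_R^{\rm ext}$ to $u_R^{\rm ext}$. The remaining part of $u_R^{\rm ext}-v$ is the potential of $\uf$ restricted to the shell $\{R<|y|<e^\e R\}$. This shell has measure at most $C\e R^N$, so the potential is at most $C\e^{\alpha/N}R^\alpha\uf(R)$. We conclude by \eqref{eq:bounds}.

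Let $\underline A_\zeta$ be the interior of $\{x\in B_R:(|x|+L)^{-b}\uu(|x|)^p>s\}$, where $\uu(0)=u(0)$. It is a ball centred at the origin, possibly empty, and it is contained in $A_\zeta^R$ when $a\in B_L$. Moreover $\int\chi_{\underline A_\zeta}d\zeta=\uf$ a.e.\ in $B_R$. Each chord $I$ of $\underline A_\zeta$ lies in a chord $I'$ of $A_\zeta^R$. Since $v\geq0$ and $|I|\leq2R$,
$$
\frac{|I'|}2\big(v(I'^+)+v(I'^-)\big)\geq\frac{|I|}2\big(v(I^+)+v(I^-)\big)-R\,\|\nabla v\|_{L^\infty(B_R)}\,|I'\setminus I| .
$$
Each line carries at most one chord of $\underline A_\zeta$. Hence
$$
\T_{A^R_\zeta}(u_R^{\rm ext})\geq\T_{A^R_\zeta}(v)\geq\T_{\underline A_\zeta}(v)-NR\,\|\nabla v\|_{L^\infty(B_R)}\,|A_\zeta^R\setminus\underline A_\zeta| .
$$
Integrating in $\zeta$ and using \eqref{eq:ball}, \eqref{eq:mass} and \eqref{eq:v}, we get
$$
Y_R\geq\int_{B_R}\uf\,(Nv+x\cdot\nabla v)\,dx-o(1).
$$
By \eqref{eq:mass} and \eqref{eq:v} we also have $X_R\leq\int_{B_R}\uf\,v\,dx+C\e^{\alpha/N}+o(1)$. Therefore
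\begin{equation}\label{eq:W}
Y_R-\frac{N+\alpha}2X_R\geq W_R-C\e^{\alpha/N}-o(1),\qquad W_R:=\int_{B_R}\uf\,\Big(\frac{N-\alpha}2v+x\cdot\nabla v\Big)dx .
\end{equation}

\smallskip\noindent\emph{Step 2: cylindrical variables.}
Put $T=\log R$, $\phi(t)=e^{\frac{N+\alpha}2t}\uf(e^t)$, and
$$
\K(t)=c_{N,\alpha}\int_{\Sp}\int_{\Sp}\big(2\cosh t-2\,\theta\cdot\theta'\big)^{\frac{\alpha-N}2}\,d\theta\,d\theta' .
$$
Then $\K(t-\tau)=e^{\frac{N-\alpha}2(t+\tau)}\iint G(e^t\theta-e^\tau\theta')\,d\theta\,d\theta'$. The function $\K$ is even, smooth away from $0$, and decreases to $0$ as $|t|$ increases. It is integrable, because $\int_\R\K\,dt=|\Sp|\int_{\R^N}G(\theta-y)|y|^{-\frac{N+\alpha}2}dy<\infty$. In these variables
$$
W_R=\int_{-\infty}^T\int_{T+\e}^\infty\K'(t-\tau)\,\phi(t)\,\phi(\tau)\,d\tau\,dt ,
$$
and the integrand is positive.

By \eqref{eq:bounds}, $\phi\leq C$ near $+\infty$. Let $\phi_0=\liminf_{t\to+\infty}\phi(t)$ and $\phi_\e=(\phi_0-\e)^+$. Choose $T_0$ such that $\phi_\e\leq\phi\leq C$ on $[T_0,\infty)$. For $t,\tau\geq T_0$ we have $\phi(t)\phi(\tau)\geq\frac{\phi_\e}2\big(\phi(t)+\phi(\tau)\big)$. Hence
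\begin{align*}
W_R&\geq\frac{\phi_\e}2\bigg[\int_{T_0}^T\phi(t)\,\K(t-T-\e)\,dt+\int_{T+\e}^\infty\phi(\tau)\big(\K(T-\tau)-\K(T_0-\tau)\big)\,d\tau\bigg]\\
&\geq\frac{\phi_\e}2\int_{T_0}^\infty\phi(t)\,\K(T-t)\,dt-C\int_0^\e\K(t)\,dt-o(1).
\end{align*}
For $|x|=R$,
$$
\int_{T_0}^\infty\phi(t)\,\K(T-t)\,dt=|\Sp|\,R^{\frac{N-\alpha}2}\,G*\big(\uf\chi_{\{|y|>e^{T_0}\}}\big)(x)=|\Sp|\,R^{\frac{N-\alpha}2}\,\uu(R)+o(1).
$$
The last equality follows from Lemma \ref{l:asym}, because the part of $f$ in any fixed ball contributes only $O(R^{\alpha-N})$ to $u(x)$.

Finally, $Z_R=\frac12|\Sp|\,\phi(T)\,R^{\frac{N-\alpha}2}\uu(R)$, and $R^{\frac{N-\alpha}2}\uu(R)$ is bounded. From \eqref{eq:W} we deduce that
$$
Z_R+\frac{N+\alpha}2X_R-Y_R\leq C\,|\phi(T)-\phi_0|+C\Big(\e+\e^{\alpha/N}+\int_0^\e\K\,dt\Big)+o(1).
$$
We let $T\to\infty$ along a sequence on which $\phi(T)\to\phi_0$, and then let $\e\to0$.
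\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:general} under assumption (b)]
By Lemma \ref{l:asym}, $u$ tends to $0$ at infinity. So every $A_\zeta$ is bounded, and $A_\zeta^R=A_\zeta$ for $R$ large, depending on $\zeta$. The functions $E_l(R)$ are positive and increasing. Lemmas \ref{l:trunc} and \ref{l:flux}, together with Fatou's lemma, show that $\vartheta_l=0$ for every $l$ and that $D(A_\zeta,A_{\zeta'})=0$ a.e. We conclude by Lemma \ref{l:rigid}, which can be applied with any frame.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:liouville}]
Let $u$ be a solution as in the statement, and let $f=\sum_i\lambda_i|x-a_i|^{-2}u+u^p$. By the Hardy and Sobolev inequalities, $f$ and $fu$ are locally integrable. By \cite{BK} and elliptic regularity, $u$ is continuous away from the poles.

Since $u$ is nonnegative and superharmonic, the Riesz representation theorem gives $u=G*f+c$, with $\alpha=2$ and a constant $c\geq0$. If $c>0$, then $f\geq c^p$ and $G*f\equiv+\infty$. Hence $c=0$. Thus $u$ is a positive solution of \eqref{eq:int} with
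$$
(b_1,p_1,\mu_1)=\Big(2,1,\sum\nolimits_i\lambda_i\delta_{a_i}\Big),\qquad(b_2,p_2,\mu_2)=(0,p,\delta_0),
$$
and (b) holds. By Theorem \ref{t:general}, $k=1$, $p=2^*-1$, and $u$ is radial about $a_1$.

Write $u(x)=|x-a_1|^{-\frac{N-2}2}v(\log|x-a_1|)$. Then $v''=(H_N-\lambda_1)v-v^{2^*-1}$ on $\R$, and $v\in H^1(-\infty,0)$. The first integral of this equation must therefore vanish:
$$
(v')^2=(H_N-\lambda_1)v^2-\tfrac2{2^*}v^{2^*}.
$$
This forces $\lambda_1<H_N$, and $v$ is a translate of the positive homoclinic solution, which corresponds to \eqref{eq:U}. Conversely, the rescalings of $U_{\lambda_1}$ are solutions in $\Di$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:aniso} and Corollary \ref{c:frac}]
As in the previous proof, a $\Di$-solution of \eqref{eq:main} solves \eqref{eq:int} with $\alpha=2$ and $n=k+1$. For $i\leq k$ we take $\kappa_i=h_i(x/|x|)|x|^{-2}$, $\mu_i=\delta_{a_i}$ and $p_i=1$. Assumption (a) holds by the Hardy and Sobolev inequalities. Theorem \ref{t:general} then gives $k=1$, a contradiction.

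For Corollary \ref{c:frac}(i), let $u\geq0$ be a nontrivial solution and $f=\sum_i\lambda_i|x-a_i|^{-\alpha}u+u^{\frac{N+\alpha}{N-\alpha}}$. By the Sobolev inequality and the Hardy inequality of \cite{H}, every element of ${\mathcal D}^{\alpha/2,2}(\R^N)$ is a valid test function. Testing with $u$ gives $fu\in L^1(\R^N)$. Testing with $G*\varphi$, where $0\leq\varphi\in C_c^\infty(\R^N)$, gives $u=G*f$. So (a) holds, and we reach the same contradiction.

Part (ii) follows from Theorem \ref{t:general} under assumption (b), exactly as in the proof of Theorem \ref{t:liouville}.
\end{proof}

\section{The problem with masses of both signs}\label{sec:masses}

For a configuration $a=(a_1,\dots,a_k)$, let $\Q_a$ be the quadratic form of the linear part of \eqref{eq:main}, and set
$$
m(a)=\inf_{u\in\Di\setminus\{0\}}\frac{\Q_a(u)}{\|u\|^2},\qquad S_a=\inf_{u\in\Di\setminus\{0\}}\frac{\Q_a(u)}{\|u\|_{L^{2^*}}^2}.
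$$
Let $S(h)$ be the latter infimum for a single pole with angular coefficient $h$. We use the following consequence of \cite[Theorem 4.1]{F}, derived there in the proof of Theorem 1.4: \emph{if $m(a)>0$ and
\begin{equation}\label{eq:PS}
S_a<S_*:=\min\Big\{S(0),S(h_1),\dots,S(h_k),S\Big(\sum\nolimits_ih_i\Big)\Big\},
\end{equation}
then $S_a$ is attained and \eqref{eq:main} has a solution in $\Di$.}

In the next three lemmas $h_i\equiv\lambda_i$.

\begin{Lemma}\label{l:nec}
If \eqref{eq:main} has a solution $u\in\Di$, then \eqref{eq:FMT} holds.
\end{Lemma}

\begin{proof}
If $\lambda_i\geq H_N$, let $\bar u(r)$ be the mean of $u$ on $\partial B(a_i,r)$, and put $r=e^{-t}$. If $\sum_i\lambda_i\geq H_N$, let $\bar u(r)$ be the mean of $u$ on $\partial B_r$, and put $r=e^t$. In both cases, for $t_0$ large, $v(t)=r^{\frac{N-2}2}\bar u(r)$ is positive, belongs to $H^1(t_0,\infty)$, and satisfies $v''\leq Ce^{-t}v$ there. Integrating twice from $+\infty$, we find $v(t)\leq Ce^{-t}\sup_{[t,\infty)}v$ for all $t\geq t_0$. This is impossible for a positive bounded function.
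\end{proof}

\begin{Lemma}\label{l:large}
If \eqref{eq:FMT} holds and $\sum_i\lambda_i^+\geq H_N$, then \eqref{eq:main} has a solution in $\Di$ for some configuration.
\end{Lemma}

\begin{proof}
By \eqref{eq:FMT}, $S_*>0$. On the other hand $S(H_N)=0$, since $S(\lambda)=(1-\lambda/H_N)^{\frac{N-1}N}S(0)$ for $0\leq\lambda<H_N$, see \cite{T}. So there is $\varphi\in C_c^\infty(\R^N\setminus\{0\})$ with
$$
\int_{\R^N}\big(|\nabla\varphi|^2-H_N|x|^{-2}\varphi^2\big)\,dx<S_*\|\varphi\|_{L^{2^*}}^2 .
$$
Placing the positive masses close to $0$ and the negative ones far away, we obtain a configuration $a'$ which satisfies \eqref{eq:PS}. If $m(a')>0$, we are done.

Assume that $m(a')\leq0$. The function $m$ is continuous on the connected set of configurations of distinct points. Indeed, two nearby configurations are related by a diffeomorphism which is $C^1$-close to the identity, and by Hardy's inequality this change of variable alters the quadratic form by $o(1)\|u\|^2$. By the result of \cite{FMT} recalled in \eqref{eq:FMT}, $m$ is positive somewhere. Hence there is a configuration $a^*$ with $m(a^*)=0$ which is a limit of configurations with $m>0$.

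A partition of unity separating the poles and infinity, together with \eqref{eq:FMT} and Hardy's inequality, gives $\Q_{a^*}(u)\geq c\|u\|^2-C\|u\|_{L^{2^*}}^2$ with $c>0$. A normalized minimizing sequence for $m(a^*)$ therefore stays away from $0$ in $L^{2^*}$, and so $S_{a^*}=0$. Since $a\mapsto S_a$ is upper semicontinuous, \eqref{eq:PS} holds at some configuration $a$ with $m(a)>0$.
\end{proof}

In the remaining case we do not minimize. We use a finite-dimensional reduction and an intermediate value argument in the space of configurations.

\begin{Lemma}\label{l:small}
If $\lambda_1,\lambda_2>0>\lambda_3$ and $\sum_i\lambda_i^+<H_N$, then \eqref{eq:main} has a solution in $\Di$ for some configuration.
\end{Lemma}

\begin{proof}
Set $a_1=0$, $U=U_{\lambda_1}$, and $\dot U=\partial_\sigma U^\sigma|_{\sigma=1}$. For $a=(a_2,\dots,a_k)$ with all $|a_i|>\rho$, and for $t=(t_2,\dots,t_k)\in[0,1]^{k-1}$, consider the $C^2$ functional
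$$
J_{a,t}(u)=\frac12\int_{\R^N}\Big(|\nabla u|^2-\frac{\lambda_1u^2}{|x|^2}-\sum_{i\geq2}\frac{t_i\lambda_iu^2}{|x-a_i|^2}\Big)dx-\frac1{2^*}\int_{\R^N}(u^+)^{2^*}dx .
$$
By Hardy's inequality its quadratic part is bounded and coercive, uniformly in $(a,t)$. We write $J_0$ for the functional with $t=0$.

For fixed $\varphi\in\Di$, the map $y\mapsto|x-y|^{-2}\varphi$ is continuous from $\R^N$ to the dual of $\Di$, and it tends to $0$ as $|y|\to\infty$. This follows from Hardy's inequality, the continuity of translations, and the density of $C_c^\infty(\R^N)$. We may thus allow $a_i=\infty$, which has the same effect as $t_i=0$.

\smallskip\noindent\emph{Step 1: reduction.}
The kernel of $J_0''(U)$ is $\R\dot U$, see \cite{DGG}. Indeed, in cylindrical variables the radial part of the linearized operator has lowest eigenvalue $-(N-1)\nu^2>-(N-1)$. So nonconstant spherical harmonics do not contribute to the kernel, and the radial kernel is one-dimensional.

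Let $\ell(u)=\int_{\R^N}U^{2^*-2}\dot Uu\,dx$ and $X=\ker\ell$. Then $\ell(\dot U)>0$. Also $U\in X$, because $\|U^\sigma\|_{L^{2^*}}$ does not depend on $\sigma$.

For large $\rho$, the restriction of $J''_{a,t}(U)$ to $X$ is invertible, uniformly in $(a,t)$. Suppose not. Then there are parameters with $\rho\to\infty$ and unit vectors $w_n\in X$ on which these symmetric operators tend to $0$. Any weak limit of $w_n$ lies in $X\cap\ker J_0''(U)=\{0\}$. Since $U^{2^*-2}\in L^{N/2}(\R^N)$, it follows that $\int U^{2^*-2}w_n^2\,dx\to0$. This contradicts uniform coercivity.

Moreover $J'_{a,t}(U)\to0$ uniformly as $\rho\to\infty$, and the nonlinear term does not depend on the parameters. By the contraction principle, for large $\rho$ the functional $J_{a,t}|_X$ has a unique critical point $u_{a,t}$ in a fixed small ball of $X$ around $U$. This critical point is nondegenerate, and $\|u-u_{a,t}\|\leq C\|J'_{a,t}(u)|_X\|$ for all $u$ in that ball. Consequently $u_{a,t}\to U$ uniformly as $\rho\to\infty$. For the same reason, $u_{a,t}$ and
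$$
\Phi(a,t):=J_{a,t}(u_{a,t})-J_0(U)
$$
are continuous in $(a,t)$, also where some of the $a_i$ are infinite. We omit $t$ from the notation when $t=(1,\dots,1)$. We denote by $\mathcal A$ the connected set of configurations of distinct points $a_2,\dots,a_k\in\R^N\setminus\overline{B_\rho}$.

\smallskip\noindent\emph{Step 2: $\Phi$ changes sign on $\mathcal A$.}
We have $\Phi(a,0)=0$. By the implicit function theorem,
$$
\partial_{t_i}\Phi(a,t)=-\frac{\lambda_i}2\int_{\R^N}\frac{u_{a,t}^2}{|x-a_i|^2}\,dx .
$$
Hence $\Phi(a,t)$ has the sign of $-\lambda_i$ when $t_i=1$ and the other components of $t$ vanish. By continuity, $\Phi(a)$ has the sign of $-\lambda_i$ when $a_i$ is fixed and the other components of $a$ are far enough away. It suffices to take $i=2$ and $i=3$.

\smallskip\noindent\emph{Step 3: the Lagrange multiplier vanishes somewhere.}
Write $J_a'(u_a)=\beta(a)\ell$. The function $\beta$ is continuous on $\mathcal A$. Fix $a\in\mathcal A$, and for $\sigma$ near $1$ set $v_\sigma=(u_{a/\sigma})^\sigma$ and $\ell_\sigma(v)=\ell(v^{1/\sigma})$. Since $J_a(u^\sigma)=J_{a/\sigma}(u)$, we have
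$$
J_a'(v_\sigma)=\beta(a/\sigma)\,\ell_\sigma,\qquad\ell_\sigma(v_\sigma)=0 .
$$
By \eqref{eq:U}, the map $\sigma\mapsto\ell_\sigma$ is $C^1$ with values in the dual of $\Di$. The implicit function theorem, applied to this system, shows that $\sigma\mapsto v_\sigma$ is $C^1$. Denoting derivatives at $\sigma=1$ by dots, we get
$$
\frac d{d\sigma}\Big|_{\sigma=1}\Phi(a/\sigma)=\beta(a)\,\ell(\dot v)=-\beta(a)\,\dot\ell(u_a).
$$
Differentiating $\ell_\sigma(U^\sigma)=0$ gives $\dot\ell(U)=-\ell(\dot U)<0$. So, if $\rho$ is large, the above derivative has the sign of $\beta(a)$ for every $a\in\mathcal A$.

Suppose that $\beta$ has no zero in $\mathcal A$. Then it has constant sign. For $\sigma\in(0,1]$ we have $a/\sigma\in\mathcal A$, and $\Phi(a/\sigma)\to0$ as $\sigma\to0$. Integrating in $\sigma$, we find that $\Phi$ has constant sign on $\mathcal A$, which contradicts Step 2.

Hence $J_a'(u_a)=0$ for some $a\in\mathcal A$, and $u_a\neq0$. Testing with $u_a^-$ and using coercivity gives $u_a\geq0$. By the strong maximum principle, $u_a>0$ away from the poles.
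\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:masses}]
The conditions are necessary by Lemma \ref{l:nec} and Theorem \ref{t:liouville}. They are sufficient by Lemmas \ref{l:large} and \ref{l:small}, after relabelling the masses.
\end{proof}

\begin{remark}\label{r:dipole}
Condition \eqref{eq:adm} cannot be removed from Theorem \ref{t:aniso}, even for coefficients arbitrarily close to positive constants. Let $N\geq4$, $0<\lambda<H_N-\frac14$, and $0<2\e<\min\{\lambda,H_N-\lambda\}$. For a unit vector $\mathbf d$ and $t>0$, take
$$
h_1(\theta)=\tfrac\lambda2+\e\,\theta\cdot\mathbf d,\qquad h_2(\theta)=\tfrac\lambda2-\e\,\theta\cdot\mathbf d,\qquad a_1=-t\mathbf d,\qquad a_2=t\mathbf d .
$$
Then $m(a)>0$ by Hardy's inequality. Since $0<h_i<\lambda$ and $h_1+h_2=\lambda$, we have $S_*=S(\lambda)$.

The bound on $\lambda$ means that $(N-2)\nu>1$, so $\nabla(U_\lambda^2)\in L^q(\R^N)$ for all $q$ close to $\frac N{N-2}$. We may therefore differentiate under the integral sign:
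$$
\frac d{dt}\Big|_{t=0}\Q_a(U_\lambda)=2\e\int_{\R^N}\frac{x\cdot\mathbf d}{|x|^3}\;\mathbf d\cdot\nabla(U_\lambda^2)\,dx<0 .
$$
The sign comes from the fact that $U_\lambda$ is radially decreasing. Since $U_\lambda$ attains $S(\lambda)$, inequality \eqref{eq:PS} holds for small $t>0$, and \eqref{eq:main} has a ground state.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BLL} H. J. Brascamp, E. H. Lieb, J. M. Luttinger, \emph{A general rearrangement inequality for multiple integrals}, J. Funct. Anal. 17 (1974), 227--237.

\bibitem{BK} H. Brezis, T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. 58 (1979), 137--151.

\bibitem{B} F. Brock, \emph{Continuous Steiner-symmetrization}, Math. Nachr. 172 (1995), 25--48.

\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989), 271--297.

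\bibitem{CHVY} J. A. Carrillo, S. Hittmeir, B. Volzone, Y. Yao, \emph{Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics}, Invent. Math. 218 (2019), 889--977.

\bibitem{CLO} W. Chen, C. Li, B. Ou, \emph{Classification of solutions for an integral equation}, Comm. Pure Appl. Math. 59 (2006), 330--343.

\bibitem{DGG} E. N. Dancer, F. Gladiali, M. Grossi, \emph{On the Hardy--Sobolev equation}, Proc. Roy. Soc. Edinburgh Sect. A 147 (2017), 299--336.

\bibitem{F} V. Felli, \emph{On the existence of ground state solutions to nonlinear Schr\"odinger equations with multisingular inverse-square anisotropic potentials}, J. Anal. Math. 108 (2009), 189--217; arXiv:0802.0578.

\bibitem{FMT} V. Felli, E. M. Marchini, S. Terracini, \emph{On Schr\"odinger operators with multipolar inverse-square potentials}, J. Funct. Anal. 250 (2007), 265--316.

\bibitem{FT} V. Felli, S. Terracini, \emph{Elliptic equations with multi-singular inverse-square potentials and critical nonlinearity}, Comm. Partial Differential Equations 31 (2006), 469--495.

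\bibitem{FT2} V. Felli, S. Terracini, \emph{Nonlinear Schr\"odinger equations with symmetric multi-polar potentials}, Calc. Var. Partial Differential Equations 27 (2006), 25--58.

\bibitem{GS} B. Gidas, J. Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. 34 (1981), 525--598.

\bibitem{H} I. W. Herbst, \emph{Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$}, Comm. Math. Phys. 53 (1977), 285--294.

\bibitem{JLX} Q. Jin, Y. Y. Li, H. Xu, \emph{Symmetry and asymmetry: the method of moving spheres}, Adv. Differential Equations 13 (2008), 601--640.

\bibitem{LLZ} K. Li, H. Lu, Z. Zhang, \emph{The fractional H\'enon--Lane--Emden conjecture and some critical nonexistence phenomena}, arXiv:2610.22802.

\bibitem{Li} Y. Y. Li, \emph{Remark on some conformally invariant integral equations: the method of moving spheres}, J. Eur. Math. Soc. 6 (2004), 153--180.

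\bibitem{Lieb} E. H. Lieb, \emph{Monotonicity of the molecular electronic energy in the nuclear coordinates}, J. Phys. B 15 (1982), L63--L66.

\bibitem{MMO} E. Mainini, D. Mukherjee, R. Ognibene, \emph{On fractional critical problems with multi-polar Hardy potentials}, arXiv:2604.27492.

\bibitem{MW} L. Mei, J. Wei, \emph{A proof of the fractional Lane--Emden conjecture}, arXiv:2610.10188.

\bibitem{O} OpenAI, \emph{The subcritical H\'enon--Lane--Emden conjecture}, preprint, September 2026, github.com/openai/math.

\bibitem{T} S. Terracini, \emph{On positive entire solutions to a class of equations with a singular coefficient and critical exponent}, Adv. Differential Equations 1 (1996), 241--264.

\end{thebibliography}

\end{document}
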